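\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\oF}{\overline{F}}
\newcommand{\rc}{\mathrm{rc}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}
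\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The rational curve compactification is toroidal]{The rational curve compactification\\ of the moduli of K3 surfaces is toroidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every degree, the compactification of the moduli space of polarised K3 surfaces by stable pairs for the rational curve divisor has toroidal normalisation. Equivalently, the semifan attached to this divisor by Alexeev and Engel is a fan. The same holds for every recognisable divisor whose complement is properly covered by a smooth family of elliptic curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to prove the following theorem.

\begin{thmA}\label{thm:A}
Let $d$ be a positive integer, and let $\oF{}^{\,\rc}_{2d}$ be the compactification of the moduli space $F_{2d}$ of polarised K3 surfaces of degree $2d$ by stable pairs for the rational curve divisor. Then the normalisation of $\oF{}^{\,\rc}_{2d}$ is a toroidal compactification of $F_{2d}$.
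\end{thmA}

The \emph{rational curve divisor} $R^{\rc}$ of a general polarised K3 surface $(X,L)$ is the sum of the rational curves in $|L|$. Following a proposal of Keel, one compactifies $F_{2d}$ by taking the closure of the pairs $(X,\varepsilon R^{\rc})$ in the moduli space of stable pairs. The model for this construction is the theta divisor of a principally polarised abelian variety. There, by \cite{Ale02}, the normalisation of the compactification is toroidal, and its fan is the second Voronoi fan.

Alexeev and Engel \cite{AE23} introduced \emph{recognisable} divisors, and showed that $R^{\rc}$ is one. They proved that every recognisable divisor gives, after normalisation, a \emph{semitoroidal} compactification in the sense of \cite{Loo03}; see \cite{Oda22} for another proof. Such a compactification is described by a \emph{semifan}, whose cones may have infinitely many faces and infinite stabilisers.

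Both behaviours occur. The semifan of the ramification divisor in degree $2$ is not a fan \cite{AET23}. For elliptic K3 surfaces, the semifan of the sum of the section and the singular fibres is a fan \cite{ABE22}. These results come from explicit constructions of all degenerations. No such construction is available for $R^{\rc}$, and the description of its semifan is posed as an open question in \cite[Section 1]{AE23}. Theorem \ref{thm:A} shows that this semifan is a fan in every degree. We do not list its cones.

We use one property of $R^{\rc}$ besides recognisability: the surface $X$ is covered by the curves of geometric genus one in $|L|$, and all degenerate members of this family lie in $R^{\rc}$. We call such a family an \emph{elliptic cover} of the complement of the divisor, see Definition \ref{dfn:cover}. Theorem \ref{thm:A} is a special case of our second result.

\begin{thmA}\label{thm:B}
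Let $R$ be a recognisable divisor for $F_{2d}$ whose complement has an elliptic cover. Then the semifan of $R$ is a fan, and the normalisation of $\oF{}^{R}_{2d}$ is toroidal.
\end{thmA}

The ramification divisor in degree $2$ shows that the assumption on the complement cannot be dropped.

Let us outline the proof. Since a semifan has finitely many orbits of cones, it is a fan as soon as the cones meeting the positive cone have finite stabilisers. An isometry of infinite order in a stabiliser forces holomorphic functions to be bounded along certain paths to the boundary, by a local form of the classical Koecher principle. We therefore need functions which are regular on $F_{2d}$ near a boundary point and unbounded there. In Section \ref{sec:covers} we obtain candidates from the $j$-invariants of the elliptic curves through a point of $X\setminus R$.

The main difficulty is to understand the degenerations along which these functions stay bounded. This is done in Section \ref{sec:bounded}, using the weight of a volume form at a valuation \cite{KS06,MN15,Tem16}. We show that such a degeneration has no zero-dimensional log canonical centre, and that a coordinate along a double curve has no critical points on nearby fibres away from $R$. The first fact excludes loxodromic isometries, and the two facts together exclude parabolic ones.

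\section{Preliminaries}\label{sec:prelim}

We work over $\C$. We fix $d$ and write $F\coloneqq F_{2d}=\DD/\Gamma$. Here $\DD$ is the connected period domain of the primitive lattice $L^\perp$, which has signature $(2,19)$, and $\Gamma$ is an arithmetic group. Let $q\colon\DD\to F$ be the quotient map. For a convex cone $\sigma$, we denote by $\sigma^\circ$ its relative interior and by $\langle\sigma\rangle$ its real linear span.

\subsection{Semitoroidal compactifications}\label{subsec:semitoroidal}

We follow \cite{Loo03} and \cite[Section 5]{AE23}. A primitive isotropic vector $\delta\in L^\perp$ defines a zero-dimensional cusp of the Baily--Borel compactification. The lattice $N\coloneqq\delta^\perp/\Z\delta$ has signature $(1,18)$. Let $C\subseteq N_\R$ be its open positive cone, and let $C^+$ be the convex hull of $\overline C\cap N_\Q$.

The choice of a rational isotropic vector dual to $\delta$ identifies $\DD$ with the tube domain $N_\R+iC$. Since $\Gamma$ is arithmetic, it contains the translations by a sublattice of finite index in $N$, and the linear maps in a subgroup of finite index in $O^+(N)$. Let $\Gamma_\delta\subseteq O^+(N)$ be the image of the stabiliser of $\delta$.

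A \emph{semifan} $\fF$ gives, for each $\delta$, a $\Gamma_\delta$-invariant collection $\fF_\delta$ of convex cones in $C^+$. This collection is closed under taking faces, and the relative interiors of its members partition $C^+$. For each rational polyhedral cone $\Pi\subseteq C^+$, the cones $\sigma\cap\Pi$ with $\sigma\in\fF_\delta$ are rational polyhedral and finite in number. There is also a compatibility condition along one-dimensional cusps. The semifan is a \emph{fan} if all its cones are rational polyhedral. A semifan determines a normal compactification $\oF{}^{\fF}$ of $F$, which is the toroidal compactification of \cite{AMRT75} when $\fF$ is a fan.

We need one property of the topology of $\oF{}^{\fF}$. Let $\sigma\in\fF_\delta$ be a cone which meets $C$. The corresponding boundary stratum lies over the cusp $\delta$ and is a quotient of $N_\C/\langle\sigma\rangle_\C$. Let $b_\sigma(\mathbf z)$ be the image in it of a point $\mathbf z\in N_\C$. Then for every neighbourhood $W$ of $b_\sigma(\mathbf z)$, every $\lambda\in\sigma^\circ$ and every rational polyhedral cone $\Pi\subseteq\sigma$ we have
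\begin{equation}\label{eq:convergence}
q\big(\mathbf z+\langle\sigma\rangle+i(r\lambda+\Pi)\big)\subseteq W\quad\text{for all }r\gg0.
\end{equation}
This is part of the construction. It can also be read off from the toric charts of a toroidal compactification dominating $\oF{}^{\fF}$.

\begin{lem}\label{lem:fan}
Assume that every cone of $\fF_\delta$ which meets $C$ has finite stabiliser in $\Gamma_\delta$. Then all cones of $\fF_\delta$ are rational polyhedral.
\end{lem}

\begin{proof}
A cone which does not meet $C$ is zero or a rational isotropic ray, so let $\sigma$ meet $C$. By \cite[Chapter II]{AMRT75} there is a rational polyhedral cone $\Pi\subseteq C^+$ with $\Gamma_\delta\cdot\Pi=C^+$. Only finitely many cones of $\fF_\delta$ have relative interior meeting $\Pi$, and $g^{-1}(\sigma)$ is one of them whenever $\sigma^\circ\cap g(\Pi)\neq\emptyset$. As the stabiliser of $\sigma$ is finite, there are only finitely many such $g\in\Gamma_\delta$. The corresponding cones $\sigma\cap g(\Pi)$ are rational polyhedral. They are closed and cover $\sigma^\circ$, so their union is the convex cone $\sigma$.
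\end{proof}

\subsection{Stable pairs}\label{subsec:stable}

A \emph{canonical choice of divisor} is an algebraically varying divisor $R\in|nL|$, for a fixed $n$, on the surfaces in a dense open subset of $F$. For $0<\varepsilon\ll1$, the closure of the pairs $(X,\varepsilon R)$ in the moduli space of stable pairs is a projective variety $\oF{}^R$. Roughly speaking, $R$ is \emph{recognisable} if its flat limit on the central fibre of a Kulikov model does not depend on the smoothing, see \cite[Section 6]{AE23}. We use this notion only through the following result.

\begin{thm}[{\cite[Theorems 1 and 2]{AE23}}]\label{thm:AE}
If $R$ is recognisable, then there is a unique semifan $\fF_R$ such that $\oF{}^{\fF_R}$ is the normalisation of $\oF{}^R$. The divisor $R^{\rc}$ is recognisable for every $d$.
\end{thm}

Let $R$ be recognisable and write $\oF\coloneqq\oF{}^{\fF_R}$. The moduli stack of stable pairs is a proper Deligne--Mumford stack. Hence there is a finite surjective morphism $S\to\oF$ from a normal variety which carries the corresponding family
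$$\pi\colon(\cX,\varepsilon\cR)\to S.$$
The morphism $\pi$ is flat and projective, its fibres are semi-log canonical surfaces with trivial dualising sheaf, and $\cR$ is a relatively ample effective Cartier divisor. Let $S^\circ\subseteq S$ be the preimage of $F$. A fibre $X_s$ has at worst rational double points if and only if $s\in S^\circ$, and then its minimal resolution is a K3 surface.

Set $O\coloneqq\C[[t]]$ and $K\coloneqq\C(\!(t)\!)$. Let $\alpha\colon(\C,0)\to S$ be a holomorphic germ such that $X_{\alpha(t)}$ is smooth for $t\neq0$. Denote by $(\cX_\alpha,\cR_\alpha)$ the induced family over $\Spec O$, and by $X_0$ its special fibre. We use the following facts from \cite[Sections 3, 5 and 6]{AE23}.
\begin{enumerate}[(i)]
\item The scheme $\cX_\alpha$ is normal, the sheaf $\omega_{\cX_\alpha/O}$ is trivial, and the pair $(\cX_\alpha,X_0+\varepsilon\cR_\alpha)$ is log canonical. In particular, $\cR_\alpha$ contains no log canonical centre of $(\cX_\alpha,X_0)$.
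\item If $\alpha(0)$ lies over a zero-dimensional cusp, then the degeneration is of Type III. After a base change it is crepantly dominated by a Kulikov model with a triple point, and the image of this point is a zero-dimensional log canonical centre of $(\cX_\alpha,X_0)$.
\end{enumerate}

\subsection{Valuations and weights}

Let $M/K$ be a finitely generated field extension of transcendence degree $n$, and let $\nu$ be a real valuation on $M$ extending $\ord_t$. A transcendence basis $u_1,\dots,u_n$ is \emph{monomial} if
$$\textstyle\nu\big(\sum_I c_Iu^I\big)=\min_I\nu(c_Iu^I)\quad\text{for all polynomials }\sum_I c_Iu^I\in K[u].$$
Such a basis exists if and only if $\nu$ is \emph{Abhyankar}: the rational rank of $\nu(M^*)/\Z$ and the transcendence degree over $\C$ of the residue field add up to $n$. By Abhyankar's inequality, this property passes to intermediate fields. It also passes to finite extensions.

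A derivation $D$ of $M$ is \emph{bounded} if $\nu(Df)\geq\nu(f)$ for all $f\in M$. A bounded derivation induces a derivation of the residue field. The following lemma is well known; compare \cite{MN15,Tem16}.

\begin{lem}\label{lem:weight}
With notation as above:
\begin{enumerate}[\normalfont (a)]
\item a bounded derivation stays bounded on any finite extension of valued fields,
\item if $u_1,\dots,u_n$ is a monomial basis, then the derivations $u_i\,\partial/\partial u_i$ are bounded on $M$,
\item if $n=2$ and $u_1,u_2$ is a monomial basis, then the \emph{weight}
$$\wt_\nu(f\dlog u_1\wedge\dlog u_2)\coloneqq\nu(f)$$
does not depend on this basis and is unchanged by finite extensions. Moreover, $\wt_\nu(f\dlog w_1\wedge\dlog w_2)\geq\nu(f)$ for all $w_1,w_2\in M^*$.
\end{enumerate}
\end{lem}

\begin{proof}
A bounded derivation $D$ is continuous, so in (a) we may pass to completions. As the residue characteristic is zero, a finite extension is then tame. It is thus a tower of simple extensions, each of which is either unramified, or totally ramified and radical.

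In the unramified case, take a unit generator $\theta$ whose minimal polynomial $P$ has irreducible reduction. Then $D\theta=-P^D(\theta)/P'(\theta)$ has non-negative value, where $P^D$ is obtained by applying $D$ to the coefficients of $P$. In the radical case, take a generator with $\theta^m=c$, so that $D\theta/\theta=Dc/(mc)$. In both cases $\nu(D\theta)\geq\nu(\theta)$. Furthermore, $\nu(\sum c_k\theta^k)=\min_k\nu(c_k\theta^k)$ when $k$ runs over the non-negative integers smaller than the degree. This gives (a).

Part (b) is clear on $K(u_1,\dots,u_n)$, and so it follows from (a). The inequality in (c) follows from (b) by computing the Jacobian determinant. Applying it to two monomial bases gives the independence, and a monomial basis remains monomial in a finite extension.
\end{proof}

\section{Elliptic covers}\label{sec:covers}

In this section we construct the functions on $F$ which are used in the rest of the paper.

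\begin{dfn}\label{dfn:cover}
Let $R$ be a canonical choice of divisor, and let $(X,R)$ be the pair over the geometric generic point of $F$. An \emph{elliptic cover} of the complement of $R$ consists of a smooth connected curve $V$, a smooth proper family $\cE\to V$ of connected curves of genus one, and a morphism $\rho\colon\cE\to X$ such that
$$\rho^{-1}(X\setminus R)\to X\setminus R$$
is proper and surjective.
\end{dfn}

\begin{lem}\label{lem:rc}
The complement of $R^{\rc}$ has an elliptic cover.
\end{lem}

\begin{proof}
The geometric generic surface $X$ has Picard group $\Z L$, so all members of $|L|$ are integral. The system $|L|$ contains a one-dimensional family of curves of geometric genus one. This goes back to Bogomolov, Mumford, and Mori and Mukai \cite{MM83}; see \cite{Che99} and \cite[Chapter 13]{Huy16}. After a base change, the normalisations of these curves extend to a family of unpointed stable maps of genus one over a smooth projective curve $\overline V$. Its total space maps onto $X$.

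Let $V\subseteq\overline V$ be the locus where the source is smooth, and consider a stable map over a point outside $V$. Exactly one component of its source is not contracted, and this component maps birationally onto a member of $|L|$. If it had genus one, then the other components would form contracted rational trees, contradicting stability. Hence the image is a rational curve in $|L|$, and so it lies in $R^{\rc}$. The family over $V$ is therefore an elliptic cover.
\end{proof}

\begin{setup}\label{setup:cover}
Let $R$ be a recognisable divisor whose complement has an elliptic cover, and use the notation of \S\ref{subsec:stable}. After a finite surjective base change of $V$, the family $\cE\to V$ has a Weierstrass equation
$$\eta^2=\xi^3+a_4\xi+a_6,\qquad a_4,a_6\in\cO(V),\qquad 4a_4^3+27a_6^2=1.$$
Its $j$-invariant is $j=6912\,a_4^3$. Set $\omega\coloneqq d\xi/2\eta$, and let $v$ be the vector field along the fibres with $\omega(v)=1$. It is regular on $\cE$.

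After replacing $S$ by a finite cover, these data are defined over $\C(S)$. We spread them out over a dense open subset $S^+\subseteq S^\circ$, which we may take to be the preimage of an open subset $U\subseteq F$. We may assume that $\pi$ is smooth over $S^+$, and that the conditions of Definition \ref{dfn:cover} hold for the family over $S^+$ and for all its geometric fibres. Let
$$T^m+J_1T^{m-1}+\dots+J_m,\qquad J_i\in\C(\cX),$$
be the minimal polynomial of $j$ over $\C(\cX)$. By the properness of $\rho$, the functions $J_i$ are regular on $\pi^{-1}(S^+)\setminus\cR$.

A \emph{good arc} is a holomorphic germ $\alpha\colon(\C,0)\to S$ with $\alpha(t)\in S^+$ for $t\neq0$. Since $\cR$ is relatively ample, we have
$$\cX_\alpha\setminus\cR_\alpha=\Spec A_\alpha$$
for a finitely generated normal $O$-algebra $A_\alpha$. We say that $\alpha$ has \emph{bounded $j$-invariant} if $j$ is integral over $A_\alpha$.
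\end{setup}

\begin{lem}\label{lem:regular}
Assume Setup \ref{setup:cover}. Then the functions $J_i$ are regular on $\pi^{-1}(S^\circ)\setminus\cR$.
\end{lem}

\begin{proof}
The variety $\pi^{-1}(S^\circ)$ is normal, since it is flat with normal fibres over a normal base. Its fibres are irreducible. So if the lemma fails, then some $J_i$ has a pole at the generic point of $X_s$, where $s\in S^\circ$ is a point of codimension one. The corresponding discrete valuation of $\C(\cX)$ then has an extension $\nu$ to the function field of $\cE$ with $\nu(j)<0$.

Over this function field, the generic fibre of $\cE\to V$ has a tautological point. Together with $\rho$, it defines a non-constant one-pointed stable map. Take its stable limit at $\nu$, after a finite extension. Since $\nu(j)<0$, all components of the source of the limit are rational. The limit is non-constant, and its marked point maps to the generic point of $X_s$. Thus $X_s$ is geometrically uniruled, which is impossible for a K3 surface in characteristic zero.
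\end{proof}

\begin{prop}\label{prop:functions}
Assume Setup \ref{setup:cover}, and let $b\in\oF$. Then there exist an affine neighbourhood $W$ of $b$ and finitely many regular functions $\psi_i$ on $W\cap F$ with the following property. If $\alpha$ is a good arc such that $\alpha(0)$ lies over $b$ and all $\psi_i$ are bounded along $\alpha$, then $\alpha$ has bounded $j$-invariant.
\end{prop}

\begin{proof}
For $n\gg0$ the sheaf $\pi_*\cO_\cX(n\cR)$ is locally free, and by Lemma \ref{lem:regular} the $J_i$ are sections of it over $S^\circ$. Since $S\to\oF$ is finite, this sheaf is free on the preimage $S_W$ of some affine neighbourhood $W$ of $b$. The coordinates of the $J_i$ in a basis are regular functions $\varphi_k$ on $S_W\cap S^\circ$. Let the $\psi_i$ be the coefficients of the minimal polynomials of the $\varphi_k$ over $\C(F)$. They are regular on the normal variety $W\cap F$.

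If all $\psi_i$ are bounded along $\alpha$, then so are all $\varphi_k$. Hence the $J_i$ restrict to sections of $\cO_{\cX_\alpha}(n\cR_\alpha)$, and in particular to elements of $A_\alpha$.
\end{proof}

\section{Degenerations with bounded $j$-invariant}\label{sec:bounded}

This section contains the main technical results of the paper, Propositions \ref{prop:centres} and \ref{prop:critical}. We work throughout in the following setup.

\begin{setup}\label{setup:arc}
Assume Setup \ref{setup:cover}, and let $\alpha$ be a good arc with bounded $j$-invariant. Write $A\coloneqq A_\alpha$. In this section, $X$, $R$, $V$ and $\cE$ denote the fibres over $K$. Set $B\coloneqq K(V)$ and $M\coloneqq K(\cE)$, so that $M$ is a finite extension of $K(X)$. All valuations are real and extend $\ord_t$.

Let $\Omega$ be a generator of $\omega_{\cX_\alpha/O}$. Its pullback to $\cE$, also denoted by $\Omega$, is a regular $2$-form. Hence for each $\beta\in B$ which is transcendental over $K$ we have
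\begin{equation}\label{eq:Omega}
\Omega=\gamma\,\dlog\beta\wedge\omega\quad\text{for some }\gamma\in B^*.
\end{equation}
\end{setup}

\subsection{Valuations of weight zero}

\begin{lem}\label{lem:nonnegative}
For every Abhyankar valuation $\nu$ on a finite extension of $K(X)$ we have $\wt_\nu(\Omega)\geq0$. Equality holds if the restriction of $\nu$ to $K(X)$ is a divisorial valuation with log discrepancy zero for $(\cX_\alpha,X_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:weight}(c) we may work on $K(X)$. Let $\cY\to\cX_\alpha$ be a log resolution of $(\cX_\alpha,X_0)$ which is an isomorphism over $K$, and let $Y_0$ be its special fibre. At a closed point in the closure of the centre of $\nu$, choose regular parameters $u_0,u_1,u_2$ such that $t$ is a unit times $u_0^{m_0}u_1^{m_1}u_2^{m_2}$, with $m_0>0$. At this point the sheaf $\omega_{\cY/O}(Y_{0,\mathrm{red}}-Y_0)$ is generated by $e_1\wedge e_2$, where $e_i=\dlog u_i$ if $m_i>0$, and $e_i=du_i$ otherwise. Since $(\cX_\alpha,X_0)$ is log canonical, $\Omega$ is a section of this sheaf. The inequality follows from Lemma \ref{lem:weight}(c).

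For the second statement, we may assume that $\nu$ is given by a component of $Y_0$, and we choose a general point of this component. There $\Omega$ is a unit times $du_1\wedge du_2$, and $u_1,u_2$ is a monomial basis with $\nu(u_1)=\nu(u_2)=0$.
\end{proof}

Let $\nu$ be a valuation on $M$ with $\nu(j)\geq0$. Then $a_4$ and $a_6$ lie in the valuation ring $O_B$ of $\nu|_B$, and the Weierstrass equation defines a smooth projective curve over $O_B$. The generic point of its special fibre defines the \emph{Gauss valuation} $\nu_G$ on $M$. This valuation extends $\nu|_B$ and has the same value group as $\nu|_B$. The elements $\xi$ and $\eta$ are units for $\nu_G$, and the residue of $\xi$ is transcendental over the residue field of $B$.

\begin{lem}\label{lem:Gauss}
Let $\nu$ be an Abhyankar valuation on $M$ with $\nu(j)\geq0$ and $\wt_\nu(\Omega)=0$. Let $\beta$ be a monomial basis of $B$ over $K$. Then:
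\begin{enumerate}[\normalfont (a)]
\item $\nu=\nu_G$, and $\nu(\gamma)=0$ in \eqref{eq:Omega},
\item $\beta,\xi$ is a monomial basis of $M$, and the derivation $v$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The basis $\beta,\xi$ is monomial for $\nu_G$. Hence \eqref{eq:Omega} and Lemma \ref{lem:nonnegative} give
$$\nu(\gamma)=\wt_{\nu_G}(\Omega)\geq0.$$
Assume that $\nu\neq\nu_G$. Then the centre of $\nu$ on the Weierstrass model over $O_B$ is a closed point of the special fibre. Choose an element $w$ of the maximal ideal at this point whose differential generates the relative differentials. Then $\omega=u\,dw$ for a unit $u$, so that $\Omega=\gamma uw\,\dlog\beta\wedge\dlog w$. Lemma \ref{lem:weight}(c) yields $\wt_\nu(\Omega)\geq\nu(\gamma)+\nu(w)>0$, a contradiction. This proves (a). Since $v=(2\eta/\xi)\,\xi\,\partial/\partial\xi$, part (b) follows from (a) and Lemma \ref{lem:weight}(b).
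\end{proof}

\begin{lem}\label{lem:integral}
For every $z\in A$, the element $v(z)\in M$ is integral over $A$.
\end{lem}

\begin{proof}
The function $v(z)$ is regular on $\rho^{-1}(X\setminus R)$, which is proper over $X\setminus R$. Hence it is integral over $A[1/t]$. Let $\nu$ be a valuation on $M$ extending the order of vanishing along a component of $X_0$. Then $\nu(j)\geq0$ since $j$ is integral over $A$, and $\wt_\nu(\Omega)=0$ by Lemma \ref{lem:nonnegative}. By Lemma \ref{lem:Gauss}(b) we get $\nu(v(z))\geq\nu(z)\geq0$. Thus the coefficients of the minimal polynomial of $v(z)$ over $K(X)$ have no poles on the normal scheme $\Spec A$.
\end{proof}

\subsection{Log canonical centres}

\begin{prop}\label{prop:centres}
The pair $(\cX_\alpha,X_0)$ has no zero-dimensional log canonical centre.
\end{prop}

\begin{proof}
Assume that a closed point $p$ is such a centre. Then $p\in\Spec A$ by \S\ref{subsec:stable}(i). Let $\nu$ be an extension to $M$ of a divisorial valuation with log discrepancy zero and centre $p$. By Lemmas \ref{lem:nonnegative} and \ref{lem:Gauss} we have $\nu=\nu_G$. Note that $O_B$ is a discrete valuation ring.

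Choose generators $z_1,\dots,z_n$ of the $O$-algebra $A$ which vanish at $p$. They do not all lie in $B$, so one of them has a pole on the generic fibre of $\cE\to V$. After a finite extension of $B$, this pole is a rational point. It extends to a section of the Weierstrass model over $O_B$. Let $w$ be a formal parameter along this section. Then $M$ embeds into the fraction field of $O_B[[w]]$, and $v$ is a unit of $O_B[[w]]$ times $d/dw$.

For $r\geq0$ consider the valuation on $M$ given by
$$\textstyle\nu_r\big(\sum_k c_kw^k\big)\coloneqq\min_k\big(\nu(c_k)+kr\big).$$
We have $\nu_0=\nu_G=\nu$. For $f\in M^*$, the function $r\mapsto\nu_r(f)$ is continuous and piecewise linear, with finitely many pieces. Its slope for $r\gg0$ is the order of $f$ at $w=0$. If $r>0$ is irrational and the slope at $r$ is $k$, then $w\,(df/dw)/f$ has residue $k$ for $\nu_r$, as one sees by taking the leading terms of a numerator and a denominator of $f$. Therefore,
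\begin{equation}\label{eq:drop}
\nu_r\big(v(f)\big)=\nu_r(f)-r\quad\text{if }k\neq0.
\end{equation}

Set $\mu(r)\coloneqq\min_i\nu_r(z_i)$. Then $\mu(0)>0$, and $\mu(r)<0$ for $r\gg0$. Let $r_0>0$ be the smallest zero of $\mu$, and choose $i$ with $\nu_{r_0}(z_i)=0$. Let $r<r_0$ be irrational and sufficiently close to $r_0$. The slope of $\nu_r(z_i)$ at $r$ is negative, so \eqref{eq:drop} gives
$$\nu_r\big(v(z_i)\big)=\nu_r(z_i)-r<0.$$
But $\nu_r$ is non-negative on $A$, because $\mu(r)>0$. This contradicts Lemma \ref{lem:integral}.
\end{proof}

\subsection{Critical points near a double curve}

\begin{prop}\label{prop:critical}
Let $p\in X_0\setminus\cR_\alpha$ be a double normal crossing point of $X_0$, and let $Z$ be the double curve through $p$. Let $z\in A$ restrict to a local coordinate on $Z$ centred at $p$. Then there is no section of $\cX_\alpha\to\Spec O$ through $p$ whose generic point is a critical point of $z|_X$.
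\end{prop}

\begin{proof}
Let $\Phi$ be the norm of $v(z)$ from $M$ to $K(X)$. By Lemma \ref{lem:integral} we have $\Phi\in A$. If $P\in X\setminus R$ is a critical point of $z$, then $v(z)$ vanishes at every point of $\rho^{-1}(P)$. Since $\rho$ is proper over $X\setminus R$, it vanishes at every point over $P$ of the normalisation of $X\setminus R$ in $M$. Hence $\Phi(P)=0$. It therefore suffices to prove that $\Phi(p)\neq0$.

\medskip

\emph{Step 1.} We first construct a valuation of weight zero with centre $Z$.

Near $p$, the map $(z,t)$ is a flat family of curves with a node at $p$. Hence there are elements $x,y$ in the henselisation of the local ring at $p$ such that the completed local ring is
$$\C[[x,y,z,t]]/\big(xy-f(z,t)\big),\qquad 0<e\coloneqq\ord_tf<\infty.$$
We have $\Omega=\varphi\,\dlog x\wedge dz$ for a unit $\varphi$. Each element of the completed local ring can be written uniquely as $c_0+\sum_{k>0}(c_kx^k+c_{-k}y^k)$ with $c_k\in\C[[z,t]]$. Fix an irrational number $\theta\in(0,e)$, and assign to this element the value
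$$\min\big\{\ord_tc_0,\ \ord_tc_k+k\theta,\ \ord_tc_{-k}+k(e-\theta)\ \big|\ k>0\big\}.$$
Substituting $y=f/x$ shows that this defines a valuation $\nu$. Its centre is $Z$, and the residue of a regular function is its restriction to $Z$. On the finite extension $K(X)(x)$ of $K(X)$, the basis $x,z$ is monomial and $\nu(z)=0$. Thus $\wt_\nu(\Omega)=0$.

Extend $\nu$ to a finite Galois extension $M'$ of $K(X)$ which contains $x$ and $M$. We denote residues by a bar.

\medskip

\emph{Step 2.} We show that for every embedding $M\to M'$ over $K(X)$, the residue of $v(z)$ is a non-zero constant multiple of $\overline\varphi{}^{\,-1}$.

Identify $M$ with its image. Since $\nu$ is non-negative on $A$, we have $\nu(j)\geq0$, so Lemma \ref{lem:Gauss} applies to $\nu|_M$. In particular, $B$ and $M$ have the same value group. Hence there is $\beta\in B$ with $\nu(\beta)=k\theta$ for a positive integer $k$. This element is a monomial basis of $B$. By Abhyankar's inequality the residue field of $B$ is $\C$, and the residue field of $M'$ is algebraic over $\C(\overline\xi)$.

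Let $D\coloneqq\beta\,\partial/\partial\beta$, taken with respect to the basis $\beta,\xi$. The derivations $D$ and $v$ are bounded on $M'$ by Lemmas \ref{lem:weight} and \ref{lem:Gauss}(b). Since $D\xi=0$, the derivation induced by $D$ on the residue field is zero. Applying this to the units $z$ and $x^k/\beta$ gives
$$\overline{Dz}=0\quad\text{and}\quad\overline{Dx/x}=1/k.$$
Now evaluate both expressions for $\Omega$ on the pair $(D,v)$. By \eqref{eq:Omega} we obtain
$$\gamma=\varphi\cdot\Big(\frac{Dx}{x}\,v(z)-\frac{v(x)}{x}\,Dz\Big).$$
All terms have non-negative value, so $k\overline\gamma=\overline\varphi\cdot\overline{v(z)}$. Finally, $\overline\gamma\in\C^*$ by Lemma \ref{lem:Gauss}(a), which proves the claim.

\medskip

\emph{Step 3.} Taking the product over all embeddings, we see that near $p$ the function $\Phi|_Z$ is a non-zero constant multiple of a power of the unit $\varphi|_Z$. Hence $\Phi(p)\neq0$.
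\end{proof}

\section{The boundary of the compactification}\label{sec:boundary}

We now draw two consequences for $\oF$. In this section and the next one we assume Setup \ref{setup:cover}.

\begin{prop}\label{prop:typeIII}
Let $b\in\oF$ lie over a zero-dimensional cusp, and let $W$ and $\psi_i$ be as in Proposition \ref{prop:functions}. Then $\max_i|\psi_i(b')|\to\infty$ as $b'\in W\cap F$ tends to $b$.
\end{prop}

\begin{proof}
Otherwise the closure in $W\times\C^n$ of the graph of $(\psi_1,\dots,\psi_n)$ has a point over $b$. This closure is irreducible, so the point is the limit of a holomorphic arc which lies over $U$ for $t\neq0$. After a base change, the image of this arc in $W$ lifts to a good arc $\alpha$ along which all $\psi_i$ are bounded. Then $\alpha$ and all its base changes have bounded $j$-invariant. Now Proposition \ref{prop:centres} contradicts \S\ref{subsec:stable}(ii).
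\end{proof}

\begin{prop}\label{prop:germs}
Let $(\Sigma,o)$ be a germ of a normal complex surface, and let $\phi\colon\Sigma\to\oF$ be a holomorphic map whose image meets $U$. If $\phi(\Sigma\setminus\{o\})\subseteq F$, then $\phi(o)\in F$.
\end{prop}

\begin{proof}
Assume that $b\coloneqq\phi(o)\notin F$. After replacing $\Sigma$ by a finite normal cover, we may assume that $\phi$ lifts to $S$. Let $X_0$ be the fibre over $o$. The pullbacks of the functions $\psi_i$ from Proposition \ref{prop:functions} are holomorphic on $\Sigma\setminus\{o\}$, so they extend over $o$ by normality. Hence every good arc in $\Sigma$ through $o$ has bounded $j$-invariant. Such arcs exist, since the complement in $\Sigma$ of the preimage of $U$ is contained in a finite union of irreducible curve germs $\Sigma_1,\dots,\Sigma_k$.

\medskip

\emph{Step 1.} We show that $X_0$ is not normal.

Assume that it is normal, and let $\alpha$ be a good arc in $\Sigma$ through $o$. Since $X_0$ is smooth outside a finite set, $(\cX_\alpha,X_0)$ has no one-dimensional log canonical centre. By Proposition \ref{prop:centres}, this pair is therefore plt. By adjunction $X_0$ is klt, and as it is Gorenstein, it has at worst rational double points. This contradicts $b\notin F$.

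\medskip

\emph{Step 2.} We now construct an arc which contradicts Proposition \ref{prop:critical}.

By Step 1, the semi-log canonical surface $X_0$ has a double curve $Z$, and $Z\not\subseteq\cR$. Let $p_0\in Z$ be a general point. Choose a regular function $z$ on $\cX\setminus\cR$, over an affine neighbourhood of the image of $o$ in $S$, which restricts to a local coordinate on $Z$ centred at $p_0$. By the local structure of families of nodal curves, the family over $\Sigma$ is given near $p_0$ by an equation
$$xy=f(z,s),\qquad s\in\Sigma,$$
where $f$ is holomorphic and $f(z,o)\equiv0$.

For each $i$ choose a point $s_i\in\Sigma_i\setminus\{o\}$ close to $o$. The fibre over $s_i$ is normal, so $f(z,s_i)\not\equiv0$. Choose a small $c\in\C$ with $f(c,s_i)\neq0$ for all $i$. The function $f(c,\cdot)$ vanishes at $o$, and hence on an irreducible curve germ through $o$. This curve is none of the $\Sigma_i$, so its normalisation is a good arc $\alpha$.

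Over $\alpha$, the equations $x=y=0$ and $z=c$ define a section through a double normal crossing point of $X_0\setminus\cR$. Along this section we have $(\partial f/\partial z)\,dz=x\,dy+y\,dx=0$ on the fibres. At its generic point we have $\partial f/\partial z\neq0$, since the generic fibre is smooth. Thus this point is a critical point of $z-c$, which contradicts Proposition \ref{prop:critical}.
\end{proof}

\section{Stabilisers of cones}\label{sec:stabilisers}

Set $\fF\coloneqq\fF_R$, fix $\delta$, and use the notation of \S\ref{subsec:semitoroidal}. An element of infinite order in $O^+(N)$ is loxodromic or parabolic. We treat the two cases in turn.

\begin{prop}\label{prop:loxodromic}
Let $\sigma\in\fF_\delta$ be a cone which meets $C$. Then no loxodromic element of $\Gamma_\delta$ preserves $\sigma$.
\end{prop}

\begin{proof}
Assume that $g$ is such an element. After replacing $g$ by a power, its linear action on $N_\R+iC$ belongs to $\Gamma$. There are isotropic vectors $e_\pm\in\overline C$ and $\mu>1$ with $g(e_\pm)=\mu^{\pm1}e_\pm$. Set
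$$Q\coloneqq\{a_+e_++a_-e_-\mid a_\pm>0\}\subseteq C.$$

\medskip

\emph{Step 1.} We reduce to the case $Q\subseteq\sigma^\circ$.

For $y\in\sigma^\circ$, the vectors $\mu^{-n}g^{\pm n}(y)$ converge to positive multiples of $e_\pm$. Since $\sigma\cap C$ is closed in $C$, we get $Q\subseteq\sigma$. The relatively open cone $Q$ lies in the relative interior of a unique face of $\sigma$. This face belongs to $\fF_\delta$ and is preserved by $g$, and we replace $\sigma$ by it.

\medskip

\emph{Step 2.} Let $b\coloneqq b_\sigma(0)$, and let $W$ and $\psi_i$ be as in Proposition \ref{prop:functions}. For $r>0$, let $Q_r\subseteq Q$ be the convex subset where $a_+a_-\geq r^2$. We show that
$$q\big(\langle\sigma\rangle+iQ_r\big)\subseteq W\quad\text{for }r\gg0.$$

The set $I\coloneqq\{ae_++a^{-1}e_-\mid1\leq a\leq\mu\}$ is a compact subset of $\sigma^\circ$. So there are $\lambda\in\sigma^\circ$ and a rational polyhedral cone $\Pi\subseteq\sigma$ with $I\subseteq\lambda+\Pi$. Every point of $Q_r$ is moved by a power of $g$ into $sI\subseteq s\lambda+\Pi$ for some $s\geq r$. The claim follows from \eqref{eq:convergence}.

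\medskip

\emph{Step 3.} Fix such an $r$, and for $y\in Q_r$ set
$$\Psi(y)\coloneqq\max_k\ \sup_{u\in\langle\sigma\rangle}\big|\psi_k\big(q(u+iy)\big)\big|.$$
The subspace $\langle\sigma\rangle$ is rational, so the functions on the right are periodic in $u$ with respect to a full lattice. Thus $\Psi$ is bounded on compact sets. The maximum principle on strips shows that on any segment in $Q_r$, the function $\Psi$ is bounded by the larger of its values at the endpoints. Moreover, $\Psi$ is $g$-invariant.

Let $y\coloneqq r(e_++e_-)$ and
$$y_n\coloneqq\tfrac12\big(g^n(y)+g^{-n}(y)\big)=\tfrac12(\mu^n+\mu^{-n})\,y.$$
Then $\Psi(y_n)\leq\Psi(y)$ for all $n$. But $q(iy_n)$ tends to $b$ by \eqref{eq:convergence}, which contradicts Proposition \ref{prop:typeIII}.
\end{proof}

\begin{prop}\label{prop:parabolic}
Let $\sigma\in\fF_\delta$ be a cone which meets $C$. Then no parabolic element of $\Gamma_\delta$ preserves $\sigma$.
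\end{prop}

\begin{proof}
Assume that $g$ is such an element. After replacing $g$ by a power, it is unipotent and its linear action on $N_\R+iC$ belongs to $\Gamma$. Then
\begin{equation}\label{eq:Eichler}
g(y)=y+(y\cdot\ell)h-\big(y\cdot h+\tfrac12h^2\,(y\cdot\ell)\big)\ell,
\end{equation}
where $\ell\in N\cap\overline C$ is a non-zero isotropic vector, and $h\in N_\Q$ satisfies $h\cdot\ell=0$ and $h^2<0$.

Fix a rational vector $\lambda\in\sigma^\circ$. The vectors $g^n(\lambda)/n^2$ converge to a positive multiple of $\ell$, so $\lambda+\R_{\geq0}\ell\subseteq\sigma^\circ$. The intersection of $\sigma$ with the cone spanned by $\lambda$ and $\ell$ is closed, hence $\ell\in\sigma$. By \eqref{eq:Eichler} we also have $h\in\langle\sigma\rangle$.

Choose $\mathbf z_0\in\DD$ with $q(\mathbf z_0)\in U$. For $r>0$ set
$$\mathbf z\coloneqq\mathbf z_0+ir\lambda\quad\text{and}\quad\tau\coloneqq\mathbf z\cdot\ell.$$
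Then $\im\tau>0$, and $q(\mathbf z)\in U$ for all $r$ outside a discrete set. Consider the plane
$$P\coloneqq\{\mathbf z+wh+\zeta\ell\mid w,\zeta\in\C\}.$$
The square of the imaginary part defines on $P$ the function
\begin{equation}\label{eq:height}
\varrho=(\im\mathbf z)^2+2(\im\mathbf z\cdot h)\im w+h^2(\im w)^2+2\im\tau\im\zeta.
\end{equation}
For $c\geq0$, the set $P_c\coloneqq\{\varrho>c\}$ is a connected open subset of $P\cap\DD$.

\medskip

\emph{Step 1.} We show that a quotient of $P_c$ is a punctured neighbourhood of a point on a normal surface.

Choose a positive integer $n$ such that the translations by $nh$ and $n\ell$ belong to $\Gamma$. Let $H\subseteq\Gamma$ be generated by these translations and $g$. It preserves $P$ and $\varrho$. By \eqref{eq:Eichler}, the element $g$ sends $w$ to $w+\tau$ and adds to $\zeta$ an affine function of $w$. Thus $H$ acts on the coordinate $w$ through the lattice $\Z n+\Z\tau$. The kernel of this action is generated by the translation by $\kappa\ell$, for a rational number $\kappa>0$.

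Using the fibre coordinate $e^{2\pi i\zeta/\kappa}$, we identify $P/H$ with the complement of the zero section in a line bundle over the elliptic curve $\C/(\Z n+\Z\tau)$. By \eqref{eq:height}, the function $\exp\big({-}\pi\varrho/(\kappa\im\tau)\big)$ is a hermitian norm on this bundle. Its logarithm is strictly subharmonic in $w$, since $h^2<0$. So the bundle is negative, and by \cite{Gra62} its zero section can be contracted to a point $o$ of a normal surface. The sets $P_c/H$ form a basis of punctured neighbourhoods of $o$.

\medskip

\emph{Step 2.} Let $W\subseteq\oF$ be an affine neighbourhood of $b_\sigma(\mathbf z_0)$. We show that if $r$ is large, then $q(P_c)\subseteq W$ for $c\gg0$.

Set $a\coloneqq2\lambda\cdot\ell>0$. The vectors $\lambda$ and $g^2(\lambda)\in\lambda+ah+\R\ell$ belong to $\sigma^\circ$, and $\ell\in\sigma$. Hence for some $k>0$ the segment
$$I\coloneqq\{\lambda+sh+k\ell\mid0\leq s\leq a\}$$
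lies in $\sigma^\circ$. Choose $\lambda'\in\sigma^\circ$ and a rational polyhedral cone $\Pi\subseteq\sigma$ containing $\ell$ such that $I\subseteq\lambda'+\Pi$. For large $r$ we have $\im\tau\leq ra$, and \eqref{eq:convergence} gives
\begin{equation}\label{eq:inW}
q\big(\mathbf z_0+\langle\sigma\rangle+i(r\lambda'+\Pi)\big)\subseteq W.
\end{equation}

Fix such an $r$ with $q(\mathbf z)\in U$. Every point of $P_c$ is equivalent under a power of $g$ to a point with $0\leq\im w\leq ra$. If $c\gg0$, then this point satisfies $\im\zeta\geq rk$ by \eqref{eq:height}. It therefore lies in
$$\mathbf z_0+\langle\sigma\rangle+i(rI+\R_{\geq0}\ell),$$
and the claim follows from \eqref{eq:inW}.

\medskip

\emph{Step 3.} By Steps 1 and 2, the map $q$ induces a holomorphic map $\phi$ from a punctured neighbourhood of $o$ to $W\cap F$. Its image meets $U$, because $P_0$ is connected and contains $\mathbf z$. Since $W$ is affine and $o$ is a normal point of a surface, $\phi$ extends holomorphically over $o$. Proposition \ref{prop:germs} gives $\phi(o)\in F$.

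On the other hand, $\phi(o)$ is the limit of $q(\mathbf z+is\ell)$ as $s\to\infty$. In the Baily--Borel compactification these points converge to the one-dimensional cusp defined by $\delta$ and $\ell$. Hence $\phi(o)\notin F$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:AE}, the normalisation of $\oF{}^R$ is the semitoroidal compactification for a semifan $\fF=\fF_R$. Fix a primitive isotropic vector $\delta$, and let $\sigma\in\fF_\delta$ meet $C$. By Propositions \ref{prop:loxodromic} and \ref{prop:parabolic}, every element of the stabiliser of $\sigma$ in $\Gamma_\delta$ has finite order. As $O^+(N)$ has a torsion-free subgroup of finite index, this stabiliser is finite. By Lemma \ref{lem:fan}, all cones of $\fF_\delta$ are rational polyhedral. This holds for every $\delta$, so $\fF$ is a fan and $\oF{}^{\fF}$ is toroidal.
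\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The divisor $R^{\rc}$ is recognisable by Theorem \ref{thm:AE}, and its complement has an elliptic cover by Lemma \ref{lem:rc}. The result follows from Theorem \ref{thm:B}.
\end{proof}

\end{document}
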